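\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}
\title[Termination for log canonical K\"ahler pairs]
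 {Termination of flips for log canonical pairs with a K\"ahler class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $(X,B)$ be a log canonical pair on a normal compact K\"ahler space and
let $\omega$ be a K\"ahler class. We prove that every minimal model program
for $K_X+B+\omega$ terminates, however its steps are chosen. Using the good
divisorial Zariski decomposition, we also prove that every minimal model
program for $K_X+B$ with scaling of $\omega$ terminates. The boundary may
have real coefficients, and $X$ need not be $\Q$-factorial or have rational
singularities. The main step is a bound for the Cartier index at a log
canonical point of a complex space in terms of the K\"ahler volume of a log
canonical centre through it.
\end{abstract}

\subjclass[2020]{Primary 14E30; Secondary 32J27, 14B05}
\keywords{Termination of flips, compact K\"ahler spaces, log canonical
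centres, Cartier index}

\maketitle

\section{Introduction}

Z.~Hu and K.~Liu proved termination of the minimal model program (MMP) with
K\"ahler scaling for divisorial log terminal (dlt) pairs on globally
strongly $\Q$-factorial compact K\"ahler spaces \cite[Theorem~1.3]{HL}.
Their hypothesis is the good divisorial Zariski decomposition (GZD), due to
OpenAI \cite[Theorem~2.13]{OA}. Termination is expected to need neither a
scaling rule nor any condition on the singularities beyond log canonical
(lc). We prove this when the adjoint class contains a K\"ahler class.

\begin{theorem}\label{main}
Let $(X,B)$ be an lc pair on a normal compact K\"ahler space and let
$\omega$ be a K\"ahler class on $X$. Then every $(K_X+B+\omega)$-MMP
terminates.
\end{theorem}

The steps of an MMP are defined in Section~\ref{prelim}; they need not be
extremal. Theorem~\ref{main} does not use (GZD). Its proof also removes the
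dlt and $\Q$-factorial hypotheses from the termination theorem of Hu and Liu.

\begin{theorem}\label{scaling}
Assume \textup{(GZD)}. Let $(X,B)$ be an lc pair on a normal compact
K\"ahler space and let $\omega$ be a K\"ahler class on $X$. Then every
$(K_X+B)$-MMP with scaling of $\omega$ terminates.
\end{theorem}

These results fall short of the full termination conjecture: we do not
prove that an arbitrary $(K_X+B)$-MMP terminates. They also concern given
sequences of steps, and we do not construct contractions or flips.

For a dlt pair, a K\"ahler class can be used to make the pair Kawamata log
terminal (klt). For an lc pair this may be impossible, so we treat the lc
centres one at a time. Let $V$ be a centre of dimension $d$ which is minimal
at $x$. Suppose that a divisor is Cartier at the general point of $V$ and
has Cartier index $r$ at $x$. We find a system of parameters on $V$ whose
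multiplicity $e$ and threshold $c$ satisfy
$$
 c^d e\le 3(6d)^d/r
$$
(Theorem~\ref{local}). Along an MMP, a Monge--Amp\`ere equation on $V$
bounds $c^de$ below by a fixed multiple of $\int_V\omega^d$
(Proposition~\ref{index}). Thus $r$ is bounded. The same bound applies to
flat line bundles, and this makes the log discrepancies discrete although
$\omega$ is transcendental (Proposition~\ref{discrete}). Lower
semicontinuity then shows that the steps eventually avoid $V$. The last
case of the induction is $V=X$.

\medskip\noindent\textbf{Related work.}
Theorem~\ref{main} proves the termination conjecture of C.~D.~Hacon and
P.~Wang \cite[Conjecture~1.3]{HW} when the nef part is a K\"ahler class on
$X$. For K\"ahler klt pairs, termination with scaling is in
\cite[Theorem~1.5]{HX} for big generalized boundaries and in
\cite[Theorem~1.1]{HW} for rational boundaries. OpenAI treats K\"ahler
fourfolds with rational boundary and rational nef part \cite{OB}. For
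algebraic varieties, K.~Hashizume proved full termination for klt pairs
with big boundary \cite{Has}, and Z.~Hu and Z.~Huang deduced the algebraic
analogues of both theorems above \cite[Theorem~1.1 and Corollary~1.2]{HH}.
We take the induction over lc centres from \cite{HH}, but we do not use
these termination theorems.

The use of local volumes to bound Cartier indices along a klt MMP is due to
J.~Han, L.~Qi and Z.~Zhuang \cite{HQZ}, and rests on the work of C.~Xu and
Z.~Zhuang \cite{XZ}. We replace their count of sections by the mass
concentration of J.-P.~Demailly \cite{De93}. Our final count of cycles is
that of V.~V.~Shokurov \cite{Sh}, and it depends on the lower
semicontinuity theorem in A.~Landi's preprint \cite{La}. The algebraic
models in Lemma~\ref{model} are similar to those in
\cite[Proposition~4.2]{HW}. Step~3 in the proof of Theorem~\ref{local}
adapts estimates of C.~Li \cite{Li} and H.~Blum \cite{Bl}.

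\section{Preliminaries}\label{prelim}

\noindent\textbf{Pairs and steps.}
We use the conventions of \cite[\S2]{HL} for pairs and Bott--Chern classes,
and write $a(T;X,B)$ for the log discrepancy of a prime divisor $T$ over
$X$. We count $X$ itself as an lc centre. Resolutions are projective, and
snc means simple normal crossings. We identify divisors and classes with
their pullbacks to higher models.

Let $(X_0,B_0)=(X,B)$ be lc, let $\omega_0=\omega$ be K\"ahler, and let
$\tau\in\{0,1\}$. A \emph{$(K_X+B+\tau\omega)$-MMP} consists of pairs
$(X_i,B_i)$ on normal compact K\"ahler spaces, classes
$\omega_i\in H^{1,1}_{\mathrm{BC}}(X_i,\R)$, and diagrams
$$
 X_i\xrightarrow{\ f_i\ }Z_i\xleftarrow{\ f_i^+\ }X_{i+1}
$$
of projective bimeromorphic morphisms onto normal spaces. We require $f_i^+$
to be small and $f_i$ not to be an isomorphism. The class
$\Theta_i=K_{X_i}+B_i+\tau\omega_i$ is negative on the curves contracted by
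$f_i$, and $\Theta_{i+1}$ is positive on those contracted by $f_i^+$.

Let $C_i\subset Z_i$ be the union of the images of the two exceptional loci.
Let $P_i\subset X_i$ and $P_i^+\subset X_{i+1}$ be its preimages. We require
$B_{i+1}$ and $\omega_{i+1}$ to be the transforms of $B_i$ and $\omega_i$.
For the classes, this means that they agree on
$X_i\setminus P_i=X_{i+1}\setminus P_i^+$ and that on a common resolution
they differ by an $\R$-divisor supported over $C_i$. Thus, as in the usual
MMP with extremal rays, $K_{X_i}+B_i$ is $\R$-Cartier and $\omega_i$ has
local potentials.

Let $U_i$ be the open set on which the first $i$ steps are isomorphisms. It
lies in both $X$ and $X_i$, and $X_i\setminus U_i$ has codimension at least
two. On a common resolution there are divisors $\Delta_i$ and $F_i$,
supported over $X_i\setminus U_i$, such that
$$
 K_X+B=K_{X_i}+B_i+\Delta_i,\qquad \omega_i=\omega+F_i .
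$$
Since $-F_i$ is nef over $X_i$, the negativity lemma gives $F_i\ge0$. Put
$$
 A_i(T)=a(T;X_i,B_i)-\tau\ord_TF_i .
$$

\begin{lemma}\label{monotone}
We have $A_{i+1}(T)\ge A_i(T)$. The inequality is strict if and only if the
centre of $T$ on $Z_i$ lies in $C_i$.
\end{lemma}
\begin{proof}
The difference is $\ord_TR^{(i)}$, where $R^{(i)}=\Theta_i-\Theta_{i+1}$ is
a divisor supported over $C_i$. Since $-R^{(i)}$ is nef over $Z_i$, the
divisor $R^{(i)}$ is effective and its support contains every fibre which
it meets. Each fibre over $C_i$ contains a curve on which $R^{(i)}$ is
negative.
\end{proof}

It follows that $\Delta_i\ge\tau F_i$ and that $(X_i,B_i)$ is lc. If
$A_i(T)=0$, then $A_0(T)=0$ and the centre of $T$ meets $U_i$. Hence these
$T$ are exactly the lc places of $(X_i,B_i)$, and every lc centre of
$(X_i,B_i)$ is the transform of an lc centre of $(X,B)$.

\medskip\noindent\textbf{Strata.}
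Let $\pi\colon W\to X$ be a resolution of an lc pair such that the crepant
divisor $B_W$ has snc support. A \emph{stratum} is $W$ or a component $E$ of
an intersection of coefficient one components of $B_W$. The other
components of $B_W$ restrict to a divisor $B_E$. We identify a prime
divisor over $E$ with its valuation $v$, and put $A_E(v)=a(v;E,0)$. For a
quasi-plurisubharmonic function $u$, let $v(u)$ be its generic Lelong number
along $v$. Skoda's theorem gives
\begin{equation}\label{skoda}
 v(u)\le\nu(u,y)\,A_E(v)
\end{equation}
for any point $y$ in the centre of $v$, where $\nu(u,y)$ is the Lelong
number at $y$.

Let $E\to V$ be a proper surjection, and let $\sum_j(1-a_j)G_j$ be a divisor
with snc support on $E$ and with all $a_j>0$. For an irreducible
$Z\subsetneq V$, let $m(Z)$ be the least log discrepancy of a divisor over
$E$ whose centre maps onto $Z$. Then
$$
 m(Z)=\min\Big\{\sum_{j\in J}a_j+\codim(Y,G_J^\circ)\Big\}.
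$$
Here $G_J^\circ$ is the set of points lying on exactly the $G_j$ with
$j\in J$, and $Y$ runs over the components of the preimage of $Z$ in
$G_J^\circ$ which dominate $Z$. As in \cite[\S2]{Am}, the function
$z\mapsto m(z)$ is therefore constructible, and
\begin{equation}\label{general}
 m(z)=m(Z)+\dim Z\qquad\text{for general }z\in Z .
\end{equation}

\medskip\noindent\textbf{Algebraic results.}
We use the following results for complex algebraic varieties only.

\begin{enumerate}
\item[(A)] Let $E$ be a stratum as above. An MMP over $X$ for $K_W$ plus the
positive part of $B_W$ gives a crepant dlt model \cite[Theorem~3.4]{Bi}. It
is an isomorphism at the generic points of the strata. So $(E,B_E)$ is
crepant birational over $X$ to a dlt pair. For $x\in\pi(E)$, the minimal lc
centre through $x$ is unique and normal at $x$, and it is the image of a
stratum contained in $E$ \cite[Theorem~4.40]{Ko}. Real coefficients can be
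made rational here without changing the strata.

\item[(B)] The minimal lc centre $V$ of $(X,B)$ through $x$ carries, near
$x$, a generalized klt pair. Its log discrepancy function $\mathcal A$ has
the following property. If $H\ge0$ is $\R$-Cartier and $(X,B+H)$ is lc near
$x$, then $\mathcal A(w)\ge w(H|_V)$ for the valuations $w$ on $V$ centred
at $x$. This is adjunction with the discriminant boundary
\cite[Theorem~1.1]{FH}.

\item[(C)] On a $d$-dimensional klt germ $(V,\Gamma)$ with rational
boundary, $A_{V,\Gamma}(w)^d\vol(w)$ has a minimizer \cite{Bl}. It is unique
up to scaling \cite[Theorem~1.1]{XZ}, and the minimum is at most $d^d$
\cite[Theorem~A.4]{LX}. Here
$$
 \vol(w)=\lim_{m\to\infty}\frac{d!\,\ell(\cO/\fa_m(w))}{m^d}
 =\lim_{m\to\infty}\frac{e(\fa_m(w))}{m^d},\qquad
 \fa_m(w)=\{h\mid w(h)\ge m\},
$$
where $\ell$ is the length and $e$ the multiplicity. The two limits agree on
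any analytically irreducible germ \cite{Cu}.

\item[(D)] The minimal log discrepancy of a klt pair with rational boundary
is lower semicontinuous on closed points \cite{La}.

\item[(E)] Fix $n$ and a vector $(b,c)$ of positive real numbers. Then
$(b,c)$ has a neighbourhood, in the smallest rational affine subspace
containing it, with the following property. Suppose that an $n$-dimensional
generalized pair with boundary $\sum b_jB^j$ and nef part $\sum c_kM_k$ is
lc, where the $B^j$ are effective Weil divisors and the $M_k$ are relatively
nef Cartier divisors on a resolution. Then it remains lc when $(b,c)$ varies
in this neighbourhood \cite[Theorem~1.4]{Ch}.
\end{enumerate}

We also use a standard perturbation. Let $\mathcal A$ be the log discrepancy
function of a generalized klt pair on $V$ and let $\delta>0$. Subtracting a
small effective divisor makes the nef part ample over $V$. Take a general
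representative with small coefficients, and then perturb the coefficients to
rational numbers. Locally on $V$ this gives a klt pair $(V,\Gamma)$ with
rational boundary such that
\begin{equation}\label{perturb}
 (1-\delta)\mathcal A\le A_{V,\Gamma}\le(1+\delta)\mathcal A .
\end{equation}

\medskip\noindent\textbf{Algebraic models.}
Let $(X,x)$ be a normal analytic germ with a system of parameters
$z_1,\dots,z_n$. Put $R=\C\{z_1,\dots,z_n\}$ and $\fm=(z_1,\dots,z_n)$. Let
$\pi\colon W\to X$ be a resolution and $\Sigma=\sum_jT_j$ an snc divisor on
$W$. All objects on $W$ are understood as germs along $\pi^{-1}(x)$.

We call a $\Q$-divisor $M$ on $W$ \emph{hereditarily effective} if every
irreducible closed $Y\subset W$ is the image of a projective morphism
$g\colon\widehat Y\to Y$ from a manifold on which $g^*M$ has the rational
Chern class of an effective $\Q$-divisor. This is a form of relative nefness
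which survives approximation.

\begin{lemma}\label{model}
For $N\gg0$ there are a normal algebraic germ $(X',x')$, a resolution
$\pi'\colon W'\to X'$ and an snc divisor $\Sigma'$ such that $(W,\Sigma)$
and $(W',\Sigma')$ are isomorphic modulo $\fm^N$. We denote corresponding
objects by primes. Given finitely many data as below, we can arrange the
following.
\begin{enumerate}
\item $\dim\pi'(S')\le\dim\pi(S)$ for each component $S$ of an intersection
of the $T_j$.
\item Each given line bundle $\cO_W(mK_W+\sum_j m_jT_j)$ is trivial if and
only if the corresponding bundle on $W'$ is trivial.
\item Given functions on $W$, and polynomial identities over $R$ which they
satisfy on such components $S$, have counterparts on $W'$ which agree with
them modulo $\fm^N$.
\item If a given $M$ supported on $\Sigma$ is hereditarily effective, then
$M'$ is nef over a Zariski neighbourhood of $x'$.
\end{enumerate}
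\end{lemma}
\begin{proof}
By GAGA we regard $W$ as a regular closed subscheme of some $\mathbb P^k_R$.
Locally it is defined by $k$ equations. These equations and the other data
descend to a finitely generated $\C[z]$-subalgebra $A\subset R$. By Artin
approximation \cite{Ar}, there is a $\C[z]$-homomorphism from $A$ to the
henselization $R^h$ of $\C[z]_{\fm}$ which agrees with the inclusion modulo
$\fm^N$. Base change gives $W'$, $\Sigma'$ and (3).

Along the closed fibre, $W'$ has dimension at least $n$ and embedding
dimension $n$. So it is regular, and likewise $\Sigma'$ is snc. Its canonical
bundle is given by adjunction from the same equations. The closed fibre is
connected, and the Jacobian of $z_1,\dots,z_n$ is nonzero on $W'$ for
$N\gg0$. Hence $W'$ is birational onto the normal scheme
$X'=\Spec H^0(W',\cO_{W'})$. These schemes spread out to varieties.

For (1), choose a system of parameters of $R$ of which $n-\dim\pi(S)$
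members vanish on $S$, and include this vanishing in the data. A close
approximation of a system of parameters is again one. For (2), include the
trivializations in the data. By the theorem on formal functions, a
nontrivial line bundle is nontrivial modulo $\fm^N$ for $N\gg0$.

For (4), Noetherian induction gives finitely many projective morphisms
$g_l\colon W_l\to W$, with $g_0$ surjective, and effective divisors $D_l$
with the Chern class of $g_l^*M$, such that
$$
 g_l(\Supp D_l)\subset\bigcup_{l'>l}g_{l'}(W_{l'}).
$$
Include the $g_l$, and sections defining multiples of the $D_l$, in the data.
The surjectivity and the inclusions descend to $A$ and survive base change.
The Chern class of $g_l'^*M'-D_l'$ vanishes on the closed fibre. By
constructibility it vanishes on the fibres over a Zariski neighbourhood of
$x'$. For a curve $C$ in such a fibre, take the largest $l$ with
$C\subset g_l'(W_l')$. A curve in $W_l'$ mapping onto $C$ is not contained
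in $\Supp D_l'$. So $M'\cdot C\ge0$.
\end{proof}

Suppose that $(X,B)$ is lc and $B_W$ is supported on $\Sigma$. By (1) and
(2), we can arrange that $B'=\pi'_*B_{W'}$ is effective and that $(X',B')$
is an lc pair crepant to $(W',B_{W'})$. Similarly, a $\Q$-Cartier Weil
divisor $D$ with $\pi^*D$ supported on $\Sigma$ gives a Weil divisor $D'$
with the same Cartier index.

\begin{lemma}\label{lsc}
Let $(X,B)$ be an lc analytic germ at $x$, and let $E\subset W$ be a stratum
with $\dim\pi(E)>0$. Let $F\ge0$ be an $\R$-divisor not containing $E$ such
that $-F$ is a nonnegative combination of hereditarily effective divisors
not containing $E$. Suppose that $a(v)=a(v;E,B_E+F|_E)$ is positive for all
divisors $v$ over $E$. Let $m(x)$ be its minimum over the divisors whose
centre maps to $x$. Then $m(x)\le\dim\pi(E)$. Moreover, if the centre of $v$
maps onto a germ of dimension $k$, then $m(x)\le a(v)+k$.
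\end{lemma}
\begin{proof}
After blowing up away from the general point of $E$, we may assume that $v$
and the fibre of $E$ over $x$ are cut out by components of an snc divisor
$\Sigma$ supporting all the data. Then $m(x)$ is attained by a component of
this fibre. By Lemma~\ref{model}, we may assume that everything is algebraic
and that $-F$ is nef over $X$.

By (A), $a$ is the log discrepancy function of a generalized klt pair, with
nef part $-F|_E$, on a variety $Y$ projective over $X$. By (D) and
\eqref{perturb}, its minimal log discrepancy at every closed point of the
centre $Z\subset Y$ of $v$ is at most $a(v)+\dim Z$. Let $Z_x$ be a
component of the fibre of $Z$ over $x$. Then $\dim Z_x\ge\dim Z-k$. By
\eqref{general}, some divisor with centre $Z_x$ has log discrepancy at most
$a(v)+\dim Z-\dim Z_x\le a(v)+k$. The same argument with $Z=Y$ and $0$ in
place of $a(v)$ proves the first assertion.
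\end{proof}

\section{Cartier indices at log canonical points}

We begin with the algebraic case.

\begin{lemma}\label{algebraic}
Let $(X,B)$ be an algebraic lc pair. Let $V$ be the minimal lc centre through
a closed point $x$, and suppose that $d=\dim V>0$. Let $D$ be a $\Q$-Cartier
Weil divisor which is Cartier at the generic point of $V$ and has index $r$
at $x$. Then there is an $\fm_x$-primary ideal $\fb\subset\cO_{X,x}$ with
$$
 \lct_x(X,B;\fb)^d\,e(\fb\cO_{V,x})\le(3d)^d/r .
$$
\end{lemma}
\begin{proof}
Let $(\widetilde X,\widetilde B)\to(X,B)$ be the index one cover of $D$, with
cyclic group $G$ of order $r$. It has one point $\tilde x$ over $x$ and is
\'etale over the generic point of $V$. Every component of the preimage of $V$
is a minimal lc centre through $\tilde x$. So there is only one, say
$\widetilde V$, and it has degree $r$ over $V=\widetilde V/G$.

Apply (B) to $\widetilde V$. By \eqref{perturb}, choose a klt pair
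$(\widetilde V,\Gamma_0)$ with $\mathcal A\le2A_{\widetilde V,\Gamma_0}$.
Let $\Gamma$ be the average of $\Gamma_0$ over $G$. By (C), the minimizer $w$
for $(\widetilde V,\Gamma)$ is $G$-invariant. Its log discrepancies for
$\Gamma$ and $\Gamma_0$ are therefore equal, and
$\mathcal A(w)^d\vol(w)\le(2d)^d$.

Choose eigenfunctions generating $\fa_m(w)$. Their $r$-th powers generate an
ideal on $V$; let $\fb$ be its preimage in $\cO_{X,x}$. Then
$\fb\cO_{\widetilde V}$ is a reduction of $\fa_m(w)^r$. Hence
$$
 e(\fb\cO_V)=r^{d-1}e(\fa_m(w)),\qquad
 \lct_x(X,B;\fb)=\lct_{\tilde x}(\widetilde X,\widetilde B;\fb)
 \le\frac{\mathcal A(w)}{rm},
$$
where the inequality is (B). It suffices to take $m\gg0$.
\end{proof}

An analytic germ need not be algebraic. To pass back from an algebraic model,
we must replace $\fb$ by an ideal whose colength does not depend on the order
$N$ of the approximation.

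\begin{theorem}\label{local}
Let $(X,B)$ be an lc analytic germ at $x$, and let $\pi\colon W\to X$ be a log
resolution. Let $E$ be a stratum, regarded as a germ along the fibre, which
contains no other stratum. Suppose that $V=\pi(E)$ has dimension $d>0$. Let
$D$ be a $\Q$-Cartier Weil divisor which is Cartier at the general point of
$V$ and has index $r$ at $x$. Then there are a finite map of germs
$f\colon V\to\C^d$ and a divisor $v$ over $E$, with centre over $x$, such that
$$
 \Big(\frac{a(v;E,B_E)}{v(f)}\Big)^{d}\deg f\le\frac{3(6d)^d}{r},
 \qquad v(f)=\min_kv(f_k).
$$
\end{theorem}
\begin{proof}
\emph{Step 1. The algebraic model.} Replace $D$ by a linearly equivalent
effective divisor which does not contain $V$. After blowing up away from the
general point of $E$, we may assume that $B_W$ and $\pi^*D$ are supported on
an snc divisor $\Sigma$. Choose parameters such that $z_{d+1},\dots,z_n$
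vanish on $V$, and put $\fq=(z_1,\dots,z_d)$. Choose $\xi\in\fm_x$ such that
$(z_1,\dots,z_d,\xi)$ maps $V$ bimeromorphically onto a hypersurface
$H=\{P=0\}$, where $P$ is an irreducible Weierstrass polynomial in $\xi$.

Apply Lemma~\ref{model}, with $\xi$ and the identities $P=0$ and
$z_{d+1}=\dots=z_n=0$ on $E$ among the data. We obtain $(X',B')$, $D'$, $E'$
and a hypersurface germ $H'=\{P'=0\}\subset\C^{d+1}$. For $N\gg0$, the
polynomial $P'$ is irreducible by the strong approximation theorem \cite{Wa}.

Let $J$ be the ideal of maximal minors of the differential of
$(z_1,\dots,z_d)\colon E\to\C^d$. Its order is bounded on the compact fibre
over $x$. For $N\gg0$ the same bound holds for the corresponding ideal $J'$
on $E'$. In particular $V'=\pi'(E')$ has dimension $d$, and
$\cO_{\C^d}\subset\cO_{H'}\subset\cO_{V'}$. By (A), $V'$ is the minimal lc
centre through $x'$. It is not contained in $D'$, since $\pi'^*D'$ does not
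contain $E'$.

In the rest of the proof, \emph{uniform} means independent of $N$.

\emph{Step 2. A valuation of small volume.} Put $\eta=(3d)^d/r$. Take $\fb$
as in Lemma~\ref{algebraic} on $X'$, and let $c$ be its threshold. Add to
$B'$ the average of many general members of $\fb$, multiplied by $c$. Then
$x'$ becomes an lc centre. By (A), there is a divisor $v'$ over $E'$ with
$a(v';E',B_{E'})=c\,v'(\fb)$. Rescale $v'$ so that this number is $1$, and let
$w$ be its restriction to $H'$. The colengths of valuation ideals do not
increase on passing to subrings. So
$$
 \vol(w)\le e(\fb\cO_{V'})/v'(\fb)^d\le\eta .
$$

Let $A(w)$ be the log discrepancy of $w$ with respect to the form
$dz=dz_1\wedge\dots\wedge dz_d$. It equals the log discrepancy of the
restriction of $w$ to $\C^d$. Wedging $dz$ with coordinate differentials on
$E'$ gives $A(w)\le A_{E'}(v')+v'(J')$. The coefficients of $B_{E'}$ are those
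of $B_E$, and these are less than one. So \eqref{skoda} gives a uniform
constant $C$ with $A(w)\le C$.

\emph{Step 3. An ideal of uniformly bounded colength.} We first bound
$\delta=w(\fq)$ from below. Say $\delta=w(z_1)$. Let $\fa_s$ denote the
valuation ideals of $w$ in $\cO=\cO_{\C^d,0}$. We have
$(\fa_s:z_1)=\fa_{s-\delta}$, and $\fa_s\subset\fq^{\lceil s/C\rceil}$ by
\eqref{skoda}. Hence
$$
 \ell(\cO/\fa_s)-\ell(\cO/\fa_{s-\delta})=\ell\big(\cO/(\fa_s+(z_1))\big)
 \ge\frac{(s/C)^{d-1}}{(d-1)!}.
$$
Summation gives $\eta\ge1/(C^{d-1}\delta)$. Thus $\delta\ge1/L$ for a uniform
positive integer $L$.

Choose $m$ such that the ideal $\fb_m=\fa_m(w)\subset\cO_{H'}$ has
$e(\fb_m)\le2\eta m^d$. The integer $m$ need not be uniform. Let
$g=\partial P'/\partial\xi$ and let $t\ge2C$ be an integer. Take the part of
$H'$ over a small ball in $\C^d$ and remove the preimage of the discriminant.
On this Stein manifold consider the holomorphic functions $h$ with
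$$
 \int|h|^2\,|\fb_m|^{-2t/m}\,|dz|^2<\infty ,
$$
where $|\fb_m|$ is the norm of a set of generators. The form $h\,dz$ is square
integrable, so it is a section of the dualizing sheaf $\cO_{H'}\,dz/g$. Thus
the functions $gh$ generate an ideal $\fc\subset\cO_{H'}$. Integrability
along $w$ gives $w(\fc)\ge t-C\ge t/2$. As in Demailly's approximation theorem
\cite{De92}, Ohsawa--Takegoshi extension from a point \cite{OT} shows that
$|g|\,|\fb_m|^{t/m}$ is bounded by a constant multiple of $|\fc|$ near the
origin.

Put $\fa=\fc+\fq^{Lt}$. Then $w(\fa)\ge t/2$, and the integral closure of
$\fa^m$ contains $((g)+\fq^{Lt})^m\fb_m^t$. The Minkowski inequality for
multiplicities gives
$$
 e(\fa)^{1/d}\le e\big((g)+\fq^{Lt}\big)^{1/d}+t(2\eta)^{1/d}.
$$
Choose linear forms $l_2,\dots,l_d$ in $z_1,\dots,z_d$ such that
$(P,\partial P/\partial\xi,l_2,\dots,l_d)$ has finite colength $C'$. For
$N\gg0$ the colength is the same with $P'$ in place of $P$. Thus
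$e((g)+\fq^{Lt})\le C'(Lt)^{d-1}$. We can therefore fix a uniform $t$ with
$e(\fa)\le3\eta t^d$.

\emph{Step 4. Return to $X$.} Let $(f_1,\dots,f_d)$ be a reduction of $\fa$
generated by polynomials in $z_1,\dots,z_d,\xi$. The ideal
$(P',f_1,\dots,f_d)$ has colength $e(\fa)$, which is uniformly bounded. For
$N\gg0$, Nakayama's lemma shows that it equals $(P,f_1,\dots,f_d)$. So
$f\colon V\to\C^d$ is finite of degree $e(\fa)$.

The ideals $(f)\cO_E$ and $(f)\cO_{E'}$ contain $\fm^N$ and agree modulo
$\fm^N$. At corresponding points of the fibres, the isomorphism modulo $\fm^N$
lifts to an isomorphism of the completed regular local rings which carries
$B_E$ to $B_{E'}$. It identifies the two ideals. Their thresholds are
therefore equal. At a point of the centre of $v'$ the threshold is at most
$1/w(\fa)\le2/t$. A divisor $v$ computing the threshold on $E$ satisfies the
assertion, since $(2/t)^d\cdot3\eta t^d=3(6d)^d/r$.
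\end{proof}

\section{Cartier indices and discrepancies along an MMP}\label{along}

Consider an infinite $(K_X+B+\tau\omega)$-MMP. There are finitely many lc
centres, so for $i\gg0$ none is contained in $P_i$. From then on the set of
lc places is constant. Throughout this section we assume the following.

\begin{quote}
$(\ast)$ There is an $\R$-divisor $G\ge0$ on a fixed resolution of $X$ such
that, for $i\gg0$, we have $F_i\le\Delta_i+G$ and $\ord_TG=0$ for every lc
place $T$ of $(X_i,B_i)$.
\end{quote}

If $\tau=1$, this holds with $G=0$ by Lemma~\ref{monotone}.

Fix an lc centre $V\subset X$ of dimension $d>0$ whose transform $V_i$ is an
lc centre of $(X_i,B_i)$ for all $i$. Let $V_i^-$ be the union of the lc
centres properly contained in $V_i$. We assume that
\begin{equation}\label{avoid}
 P_i\cap V_i^-=\varnothing\qquad(i\ge j),
\end{equation}
where $j$ is so large that the preceding statements hold for $i\ge j$.

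Fix a common log resolution $W_j$ of $X_0,\dots,X_j$ which carries $G$ and on
which $F_j$ and the crepant divisor of $(X_j,B_j)$ together have snc support.
Choose a stratum $E$ for $(X_j,B_j)$ which is minimal among those mapping onto
$V_j$. For $i\ge j$ take a common log resolution $W_i\to W_j$ which is an
isomorphism over the general point of $V_j$. Let $E_i$ be the strict transform
of $E$, with the divisor $B_{E_i}$ induced by $(X_i,B_i)$. None of $\Delta_i$,
$F_i$ and $G$ contains $E_i$. For a divisor $v$ over $E$ put
$$
 b_i(v)=a(v;E_i,B_{E_i}),\qquad a_i(v)=b_i(v)-\tau\,v(F_i),
$$
and let $c_i(v)\subset V_i$ be the image of its centre. Restricting $R^{(i)}$
to the stratum, we see that $a_{i+1}(v)\ge a_i(v)$ and
\begin{equation}\label{strict}
 a_{i+1}(v)>a_i(v)\iff c_i(v)\subset P_i\iff c_{i+1}(v)\subset P_i^+ .
\end{equation}

Suppose that $c_i(v)\not\subset V_i^-$. By \eqref{avoid} we have
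$c_j(v)\not\subset V_j^-$. By the minimality of $E$, every divisor on $E$ with
$a_j=0$ maps into $V_j^-$. Hence there is an $\varepsilon>0$, independent of
$i$ and $v$, with
\begin{equation}\label{izumi}
 b_i(v)\ge a_i(v)\ge a_j(v)\ge\varepsilon A_E(v).
\end{equation}
Since $(X,B)$ is lc, we also have $b_i(v)\ge v(\Delta_i)$.

\begin{proposition}\label{index}
There is a positive integer $I$ with the following property. Let $i\ge j$ and
$x\in V_i\setminus V_i^-$. Let $D$ be a $\Q$-Cartier Weil divisor on the
analytic germ $(X_i,x)$ which is Cartier on $U_i$. Then $ID$ is Cartier at $x$.
\end{proposition}
\begin{proof}
Apply Theorem~\ref{local} to a component of the germ of $E_i$ along the fibre
over $x$. We obtain a branch $\Omega$ of $V_i$ at $x$, a finite map $f$ of
degree $e$ from $\Omega$ onto a ball in $\C^d$, and a divisor $v$ over $E$. We
also write $\omega$ for a K\"ahler form in its class, and normalize $dd^c$ by
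the Poincar\'e--Lelong formula $dd^c\log|h|=[h=0]$. Let $c>0$ satisfy
$c^de<\int_V\omega^d$.

\emph{Step 1. Concentration of mass.} The class $\omega_i=\omega+F_i$ has
local potentials on $X_i$. So over a neighbourhood of $x$ there is a
plurisubharmonic function $\rho$ on $W_i$ with $dd^c\rho=\omega+[F_i]$. It is
smooth off $F_i$. It is constant on the fibres over $U_i$, so it descends to
$U_i$ near $x$. After shrinking, $\rho$ is bounded above.

Put $\psi_\delta=\frac c2\log(|\zeta|^2+\delta^2)$ on $\C^d$. The measure
$f^*(dd^c\psi_\delta)^d$ has mass at most $c^de$ on $\Omega$. On a common
resolution of $V$ and $V_i$, choose a measure with bounded density and mass
$\int_V\omega^d$ which dominates it. By \cite{EGZ}, this measure equals
$(\omega+dd^cu_\delta)^d$ for a bounded $\omega$-plurisubharmonic function
$u_\delta$ with $\sup u_\delta=0$.

On a dense Zariski open subset of the ball define
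$$
 \varphi_\delta(\zeta)=\max_{f(p)=\zeta}(u_\delta+\rho)(p).
$$
There it is locally bounded and plurisubharmonic, and
$(dd^c\varphi_\delta)^d\ge(dd^c\psi_\delta)^d$. It is bounded above
independently of $\delta$, so it extends to the ball. Choose $C_0$, independent
of $\delta$, such that $\varphi_\delta\le\psi_\delta+C_0$ near the boundary.
The bounded function $\max(\varphi_\delta,\psi_\delta+C_0)$ has
Monge--Amp\`ere measure at least $(dd^c\psi_\delta)^d$, since the latter does
not charge analytic sets. The comparison principle gives
$\varphi_\delta\le\psi_\delta+C_0$ on the ball. Passing to an $L^1$ limit as
$\delta\to0$, we obtain an $\omega$-plurisubharmonic function
$u\not\equiv-\infty$ with
$$
 u+\rho\le c\log|f|+C_0\qquad\text{over }\Omega .
$$
Its pullback extends to an $\omega$-plurisubharmonic function on $E$, and
\begin{equation}\label{mass}
 c\,v(f)\le v(u)+v(F_i).
\end{equation}

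\emph{Step 2. The bound.} The Lelong numbers of $\omega$-plurisubharmonic
functions on the fixed compact K\"ahler manifold $E$ are bounded. By
\eqref{skoda}, $v(u)+v(G)\le C_1A_E(v)$, where $C_1$ depends only on $E$,
$\omega$ and $G$. Now $(\ast)$, \eqref{izumi} and \eqref{mass} give
$$
 c\,v(f)\le v(u)+v(G)+v(\Delta_i)\le C_2\,b_i(v),\qquad
 C_2=1+C_1/\varepsilon .
$$
Letting $c^de$ tend to $\int_V\omega^d$, we get
$(b_i(v)/v(f))^de\ge C_2^{-d}\int_V\omega^d$. By Theorem~\ref{local}, the index
of $D$ is at most $3(6dC_2)^d/\int_V\omega^d$. Take $I$ divisible by all
positive integers up to this bound.
\end{proof}

We next apply Proposition~\ref{index} to flat line bundles.

\begin{lemma}\label{decomposition}
There are positive real numbers $c_1,\dots,c_s$ with the following property.
Let $i\ge j$ and $x\in V_i\setminus V_i^-$, and let $W$ be a resolution of the
germ $(X_i,x)$ which dominates $W_i$. Then $-F_i=\sum_kc_kM_k$ on $W$, where
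the $M_k$ are hereditarily effective integral divisors supported over
$X_i\setminus U_i$.
\end{lemma}
\begin{proof}
\emph{Step 1. Integral classes.} Let $\mathcal V\subset H^2(X,\R)$ consist of
the classes whose restriction to $U_i$ extends to $X_i$ for every $i$. It is a
rational subspace containing $\omega$. Embed $X$ smoothly in a Euclidean space.
It is a retract of a neighbourhood, so every class in $H^2(X,\R)$ is
represented by a smooth form, and such a form is bounded by a multiple of
$\omega$ on complex tangent lines. Taking a small rational simplex in
$\mathcal V$ around $\omega$, we can therefore write
$$
 \omega=\sum_k c_k\,Ih_k,\qquad c_k>0,
$$
where the $h_k$ are integral classes in $\mathcal V$ and
$h_k\cdot C\ge\varepsilon_0\,\omega\cdot C$ for all curves $C\subset X$ and
some $\varepsilon_0>0$.

\emph{Step 2. The divisors $M_k$.} Let $U$ be the intersection of $U_i$ with a
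small conical neighbourhood of $x$. This neighbourhood is contractible, so
$h_k|_U$ is torsion. It is thus the Chern class of a flat line bundle $L$ of
finite order on $U$. By the Grauert--Remmert theorem, the associated cyclic
cover extends over the neighbourhood. An eigensheaf of the cover extends $L$ to
the sheaf of a $\Q$-Cartier Weil divisor. By Proposition~\ref{index}, $L^I$ is
trivial after shrinking, and so $Ih_k|_U=0$. The exact sequence of cohomology
with supports now shows that the pullback of $Ih_k$ to $W$ is the class of an
integral divisor $M_k$ supported over $X_i\setminus U_i$. The divisor
$F_i+\sum_kc_kM_k$ is exceptional and numerically trivial over $X_i$. Hence it
is zero.

\emph{Step 3. Hereditary effectivity.} Let $Y\subset W$ be irreducible and
closed. By flattening, the general fibres of $Y\to X\times X_i$ are
parametrized by a subvariety of the relative Hilbert scheme of $Y$ over $X_i$.
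After resolving, we obtain a modification $\widehat Y\to Y$ and a factorization
$$
 \widehat Y\longrightarrow\Gamma\longrightarrow X\times X_i .
$$
Here $\widehat Y$ and $\Gamma$ are manifolds projective over the germ, the first
map is surjective, and the second is generically finite onto its image.

The classes $h_k$ and $\omega$ are classes of divisors on $\widehat Y$. Cutting
with relatively ample divisors and pushing forward, we see that on $\Gamma$ they
are the classes of a $\Q$-divisor and an $\R$-divisor respectively. On $\Gamma$,
the class $h_k-\varepsilon_0\omega$ is nef over $X_i$, and $\omega$ is nef and
has positive volume on the general fibre. So $h_k$ is big on that fibre. Near
$x$ it is therefore the class of an effective $\Q$-divisor, which we pull back
to $\widehat Y$.
\end{proof}

\begin{proposition}\label{discrete}
The numbers $a_i(v)$, where $i\ge j$ and $v$ is a divisor over $E$ with
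$c_i(v)\not\subset V_i^-$, form a set which is finite in every bounded interval.
\end{proposition}
\begin{proof}
Let $b$ be the vector of coefficients of $B$ and let $c=(c_k)$ be as in
Lemma~\ref{decomposition}. If $\tau=0$, omit $c$ and the $M_k$ below. Write
$(b,c)=\sum_lr_l(b^l,c^l)$ as a convex combination, with all $r_l>0$, of
rational points in the neighbourhood given by (E). Let $B_i^l$ be the boundary
on $X_i$ with coefficients $b^l$. Being $\R$-Cartier is a rational affine
condition on the coefficients, so $K_{X_i}+B_i^l$ is $\Q$-Cartier. Fix $m$ such
that all $mb^l$ and $mc^l$ are integral and all $m(K_X+B_0^l)$ are Cartier.

Choose $x\in c_i(v)\setminus V_i^-$. On a suitable resolution of $(X_i,x)$, the
divisor $v$ is cut out on the stratum by a component $T$ of an snc divisor
supporting all the data. Then
$$
 a_i(v)=A_i(T)=\sum_lr_lA^l,\qquad
 A^l=a(T;X_i,B_i^l)+\sum_kc_k^l\ord_TM_k .
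$$
By Proposition~\ref{index}, $mI(K_{X_i}+B_i^l)$ is Cartier at $x$. So
$mIA^l\in\Z$. On an algebraic model from Lemma~\ref{model}, the $M_k'$ are
exceptional nef Cartier divisors and the numbers $A^l$ are unchanged. By (E),
$A^l\ge0$. Thus $a_i(v)$ lies in the monoid generated by the numbers $r_l/(mI)$.
\end{proof}

\section{Termination}

\begin{theorem}\label{criterion}
No infinite $(K_X+B+\tau\omega)$-MMP satisfies $(\ast)$.
\end{theorem}
\begin{proof}
Suppose that there is one. Let $V$ be an lc centre whose transform is an lc
centre on every $X_i$. We show by induction on $d=\dim V$ that
$P_i\cap V_i=\varnothing$ for $i\gg0$. For $V=X$ this is a contradiction. For
$d=0$ it holds because $V_i\not\subset P_i$. For $d>0$, the induction hypothesis
gives \eqref{avoid}, and we use the notation of Section~\ref{along}.

\emph{Step 1. The least discrepancy.} Suppose that $P_i$ meets $V_i$ for
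infinitely many $i$. For such $i\ge j$, let $\mu_i$ be the least value of
$a_i(v)$ with $c_i(v)\subset P_i$. By Lemmas~\ref{lsc} and~\ref{decomposition},
$\mu_i\le d$. By Proposition~\ref{discrete}, the $\mu_i$ take finitely many
values. After increasing $j$, there is a number $\mu$ such that $\mu_i\ge\mu$
for all these $i$, with equality infinitely often. Choose $k$ such that for
infinitely many $i$ there is a divisor $v_i$ with
\begin{equation}\label{chosen}
 c_i(v_i)\subset P_i,\qquad a_i(v_i)=\mu,\qquad\dim c_i(v_i)=k .
\end{equation}

For $x\in V_i\setminus V_i^-$, let $m_i(x)$ be the least value of $a_i(v)$ with
$c_i(v)=\{x\}$. Put
$$
 S_i=V_i^-\cup\{x\in V_i\setminus V_i^-\mid m_i(x)\le\mu+k\}.
$$
This set is constructible. By \eqref{general} and Lemma~\ref{lsc}, it contains
every irreducible subvariety of $V_i$ whose general point it contains. So it is
a closed analytic subset. It contains $c_i(v_i)$ whenever \eqref{chosen} holds,
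and
$$
 O_i:=S_i\setminus P_i=S_{i+1}\setminus P_i^+ .
$$

We claim that $\dim(S_{i+1}\cap P_i^+)<k$. Otherwise $P_i$ meets $V_i$, and
\eqref{general} gives a divisor $v$ with $c_{i+1}(v)\subset P_i^+$ and
$a_{i+1}(v)\le\mu$. By \eqref{strict}, $c_i(v)\subset P_i$ and $a_i(v)<\mu$.
This contradicts $\mu_i\ge\mu$.

\emph{Step 2. Counting cycles.} Let $\mathcal H_i\subset H_{2k}(S_i,\R)$ be the
span of the classes of $k$-dimensional subvarieties. The spaces $\mathcal H_i$
and $\mathcal H_{i+1}$ have the same image in the Borel--Moore homology of
$O_i$. By the claim, the map from $\mathcal H_{i+1}$ is injective. Hence
$\dim\mathcal H_{i+1}\le\dim\mathcal H_i$. If \eqref{chosen} holds, the class of
$c_i(v_i)$ is in the kernel of the map from $\mathcal H_i$. This class is
nonzero because $X_i$ is K\"ahler. So the dimension drops infinitely often, which
is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
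For $\tau=1$, condition $(\ast)$ holds with $G=0$. Apply
Theorem~\ref{criterion}.
\end{proof}

Recall that in an MMP with scaling there are numbers
$\lambda_0\ge\lambda_1\ge\dots>0$ such that $K_{X_i}+B_i+\lambda_i\omega_i$ is
nef. This class is the pullback of a class on $Z_i$, whose pullback to $X_{i+1}$
is $K_{X_{i+1}}+B_{i+1}+\lambda_i\omega_{i+1}$.

\begin{proof}[Proof of Theorem~\ref{scaling}]
Suppose that the MMP is infinite. If $\inf\lambda_i>\lambda>0$, then it is also a
$(K_X+B+\lambda\omega)$-MMP, contrary to Theorem~\ref{main}. So $\lambda_i\to0$.
We verify $(\ast)$ with $\tau=0$.

\emph{Step 1. Negative parts.} Put $K=K_X+B$. We write $N_\sigma$ for the
divisorial negative part, computed on any sufficiently high resolution. In the
notation of Lemma~\ref{monotone},
$$
 \Delta_i=\sum_{l<i}R^{(l)},\qquad F_i=\sum_{l<i}R^{(l)}/\lambda_l .
$$
The divisor $\Delta_i-\lambda_iF_i$ is effective and exceptional over $X_i$. By
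\cite[Lemma~2.4(2)]{HL},
\begin{equation}\label{sigma}
 N_\sigma(K+\lambda_i\omega)=\Delta_i-\lambda_iF_i
 =\sum_{l<i}(1-\lambda_i/\lambda_l)R^{(l)} .
\end{equation}
In particular $K$ is pseudoeffective. The coefficients of $N_\sigma(K)$ are the
limits of those in \eqref{sigma} \cite[\S3]{Bo}. Hence $N_\sigma(K)\ge\Delta_i$
for every $i$. Moreover, $N_\sigma(K)$ has coefficient zero along each divisor
which is an lc place of every $(X_i,B_i)$.

\emph{Step 2. Comparison with a smooth model.} Let $p\colon W\to X$ be a log
resolution and let $\Gamma=p_*^{-1}B+\Exc(p)_{\mathrm{red}}$. Then
$K_W+\Gamma=K+A$ with $A\ge0$ exceptional. Since $(W,\Gamma)$ is lc, $A$ has
order zero along every lc place of $(X,B)$. Choose a K\"ahler class $\kappa$ on
$W$ such that $\kappa-\omega$ and $K_W+\Gamma+\kappa$ are nef.

By \cite[Theorem~1.3]{HL}, a $(K_W+\Gamma)$-MMP with scaling of $\kappa$ ends
with a minimal model $Y$. This is the only use of (GZD). For some $s_0>0$ and all
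$s\in[0,s_0]$, the transform of $K_W+\Gamma+s\kappa$ on $Y$ is nef, and the
difference $\Phi_s$ of the two pullbacks is effective and exceptional over $Y$.
Thus $\Phi_s=N_\sigma(K_W+\Gamma+s\kappa)$, and $\Phi_0=N_\sigma(K)+A$ is a
divisor on a fixed resolution. Since $\Phi_s$ is affine in $s$, we have
$\Phi_s\ge(1-s/s_0)\Phi_0$. For $\lambda_i\le s_0$ it follows that
\begin{align*}
 \Delta_i-\lambda_iF_i+A&=N_\sigma(K_W+\Gamma+\lambda_i\omega)\ge\Phi_{\lambda_i}\\
 &\ge\Phi_0-\frac{\lambda_i}{s_0}\Phi_0\ge\Delta_i+A-\frac{\lambda_i}{s_0}\Phi_0 .
\end{align*}
Therefore $F_i\le\Phi_0/s_0$. By Step~1, $(\ast)$ holds with $G=\Phi_0/s_0$. This
contradicts Theorem~\ref{criterion}.
\end{proof}

\end{document}
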